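# Very stable Higgs bundles of length at least seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective curve of genus at least two. We determine which $\mathbb C^*$-fixed components of length at least seven in the moduli space of stable Higgs bundles on $X$ are very stable, in every rank and degree. Besides the components of type $(1,\dots,1)$ found by Hausel and Hitchin, only the types $(1,\dots,1,2,1,\dots,1)$ and $(1,\dots,1,2,2,1,\dots,1)$ occur. For these, very stability is equivalent to explicit linear conditions on the degrees. We also show that in large rank every component of length five or six is wobbly.

## 1. Introduction

### 1.1. Overview

Let $X$ be a smooth complex projective curve of genus $g\ge2$, with canonical bundle $K$. Let $\mathcal M$ be the moduli space of stable Higgs bundles of rank $n$ and degree $d$ on $X$. The group $\mathbb C^*$ acts by scaling the Higgs field, and its fixed points are the stable *chains*
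$$\mathcal E=(E,\varphi),\qquad E=E_0\oplus\dots\oplus E_s,\qquad \varphi_j\colon E_j\to E_{j+1}K,$$
with all $E_j\neq0$, see [Si, Lemma 4.1]. Set $r_j=\operatorname{rk}E_j$ and $d_j=\deg E_j$. The *type* of $\mathcal E$ is $(r_0,\dots,r_s)$, and its *length* is $s+1$.

The *upward flow* $W^+_{\mathcal E}$ consists of the points $y\in\mathcal M$ with $\lim_{t\to0}t\cdot y=\mathcal E$. Following Hausel and Hitchin [HH], the chain $\mathcal E$ is *very stable* if it is the only nilpotent Higgs bundle in $W^+_{\mathcal E}$, and *wobbly* otherwise. A connected component of $\mathcal M^{\mathbb C^*}$ is very stable if it contains a very stable point, and wobbly otherwise.

This paper concerns the following problem, which arises from [HH] and is the goal of the programme set out by Peón-Nieto in [PN, §1].

**Problem.** Determine the very stable components.

The two extreme types are understood. Laumon proved that a general fixed point of type $(n)$ is very stable [La]. Hausel and Hitchin proved that every component of type $(1,\dots,1)$ is very stable [HH, Thm. 1.2 and Cor. 4.19], and found wobbly components of types $(1,2)$ and $(1,3)$. González extended the analysis of type $(1,\dots,1)$ to semisimple groups [Go]. Chains of length two are studied in [PN], and a criterion for one further family of chains appears in [CC, §11]. To our knowledge no classification was available in any length between $3$ and $n-1$ for general $n$.

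We solve the problem in every length at least seven.

### 1.2. Main results

Write $1^l$ for a string of $l$ ones. For a component of type $(1^l,2,1^m)$ or $(1^l,2,2,1^m)$, consider the conditions
$$
\begin{aligned}
d_j-d_{j+1}&=2g-2&&\text{whenever } r_j=r_{j+1}=1,\\
d_j-d_{j+1}&\le 2g-2&&\text{whenever } r_j=r_{j+1}=2,\\
2d_0-d_l&\le(2l-1)(g-1)&&\text{if } l>0,\\
d_{s-m}-2d_s&\le(2m-1)(g-1)&&\text{if } m>0.
\end{aligned}\tag{1.1}
$$

**Theorem A.** *A fixed component of length at least seven is very stable if and only if*

1. *it has type $(1^n)$, or*
2. *it has type $(1^l,2,1^m)$ or $(1^l,2,2,1^m)$ and satisfies (1.1).*

*If $n\ge600$, every fixed component of length five or six is wobbly.*

No generality assumption is made on $X$, and $n$ and $d$ need not be coprime. Given the result of Hausel and Hitchin on type $(1^n)$, Theorem A follows at once from the next two statements.

**Theorem B** (Corollary 3.4, Propositions 4.2 and 4.3). *Let $\mathcal E$ be a very stable chain with $\rho=\max_jr_j\ge2$. Then its type has the form*
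$$(1^l,\ r_l<\dots<r_p=r_{p'}>\dots>r_{s-m},\ 1^m),\qquad p'\in\{p,p+1\},$$
*and every $\varphi_j$ between two line bundles is an isomorphism. If $\rho\ge3$, the length is at most six. If $\rho\ge100$, the length is at most four.*

**Theorem C** (Theorem 5.3). *A fixed component of length at least three and of type $(1^l,2,1^m)$ or $(1^l,2,2,1^m)$ is very stable if and only if it satisfies (1.1).*

In particular, there are very stable Higgs bundles of generic Jordan type $(n-2,2)$ in every rank $n\ge5$ (cf. Example 5.4).

For Theorem B we deform three consecutive summands at a time. Counting the equations for nilpotency gives one linear inequality on the degrees for each summand. Along a long chain these inequalities contradict stability. For Theorem C we first show that, at a general fixed point, only deformations of order at least two can be nilpotent. We then exclude these by twisting the chain by a generalised Jacobian.

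### 1.3. Remaining open cases

We do not settle the problem in all lengths. Length two is not treated here. In lengths three to six, what remains are the components with a summand of rank at least three which pass the tests of Section 3. In lengths five and six only finitely many types are involved, over all ranks and genera together.

### 1.4. Relation to the nilpotent cone

If $\mathcal E$ is very stable, then $W^+_{\mathcal E}$ is a closed Lagrangian. Moreover, the multiplicity of the corresponding component of the global nilpotent cone is given by an explicit formula in the tangent weights at $\mathcal E$ [HH, Thms. 1.1 and 1.3]. Hausel and Hitchin expect these to be exactly the upward flows whose mirrors are vector bundles. Theorem A identifies all the components of length at least seven to which this theory applies.

**Conventions.** We omit tensor product signs, and trivialise $K$ in local computations. We set $E_{-1}=E_{s+1}=0$. The *dual* of a chain has summands $E_s^*,\dots,E_0^*$. Duality preserves stability, very stability and the conditions (1.1). A property holds for a *very general* point if it holds outside a countable union of proper closed subsets.

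## 2. Upward flows

### 2.1. Lifts of a chain

For a chain $\mathcal E$, set $\mathcal G_k=\bigoplus_j\mathcal Hom(E_{j+k},E_j)$, and consider the complexes in degrees $0$ and $1$
$$C_k\colon\quad \mathcal G_k\xrightarrow{[\varphi,-]}\mathcal G_{k-1}K.$$
If $\mathcal E$ is stable, then $\mathbb H^1(C_k)$ is the weight $k$ part of $T_{\mathcal E}\mathcal M$. The symplectic form $\omega$ has weight one and pairs $\mathbb H^1(C_k)$ perfectly with $\mathbb H^1(C_{1-k})$.

**Definition 2.1.** A *lift* of $\mathcal E$ is a Higgs bundle $(E',\theta)$ with an increasing filtration by subbundles satisfying $\theta E'_{\le j}\subset E'_{\le j+1}K$, together with an identification of the associated graded chain with $\mathcal E$. It has *order at least $k$* if the filtration admits local splittings in which the transition functions lie in $1+\mathcal G_{\ge k}$ and $\theta$ lies in $\varphi+\mathcal G_{\ge k-1}K$.

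Every lift has order at least one. If $\mathcal E$ is stable, the points of $W^+_{\mathcal E}$ are exactly the Higgs bundles underlying lifts of $\mathcal E$ [HH, §3].

Given splittings as in Definition 2.1, the terms in $\mathcal G_k$ and $\mathcal G_{k-1}K$ form a Čech cocycle for $C_k$. We call its class the *leading class*. Conjugating $(E',t\theta)$ by the automorphism which is $t^{-j}$ on $E_j$ gives a family over $\mathbb A^1$. It is constant modulo $t^k$, and its term of order $k$ is the leading class. For stable $\mathcal E$ we obtain two consequences.

* If some nilpotent lift has nonzero leading class, then $\mathcal E$ is wobbly.
* The leading class of $y\in W^+_{\mathcal E}$ in $\mathbb H^1(C_1)$ is the *velocity* $\dot y=\frac{d}{dt}(t\cdot y)|_{t=0}$. If it vanishes, a change of splittings shows that the lift has order at least two.

We shall also use the following standard fact.

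**Lemma 2.2.** *Let $\mathcal E$ be stable, and let $\mathcal K_k\subset\mathcal G_k$ be the kernel of $[\varphi,-]$. If $\mathcal K_k\ne0$, then $H^1(\mathcal K_k)\ne0$.*

*Proof.* The Higgs bundle $(\mathcal End\,E,[\varphi,-])$ is semistable of degree zero [Si, Cor. 3.8]. Hence $\deg\mathcal K_k\le0$, and $\chi(\mathcal K_k)<0$. ∎

### 2.2. The general point of a component

The next result extends Laumon's argument for type $(n)$. The locus where the velocity vanishes was introduced by Gothen, Oliveira and Pereira [GOP].

**Proposition 2.3.** *Every fixed component $F$ has a dense open subset $F^\circ$ such that, for $\mathcal E\in F^\circ$, all nilpotent lifts of $\mathcal E$ have order at least two.*

*Proof.* Let $\pi\colon W\to F$ be the attracting set of $F$. The action extends to a morphism $\mathbb A^1\times W\to W$. Partition the nilpotent locus of $W$ into finitely many smooth, $\mathbb C^*$-stable, locally closed subvarieties $Y$. By generic smoothness there is a dense open $F^\circ$ over which each $Y$ is smooth or empty.

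The nilpotent cone is isotropic [La], and so are its subvarieties [CG, Prop. 1.3.30]. Let $y\in Y$ lie over $F^\circ$, and let $\xi\in T_yY$. For $t\neq0$, the vectors $\frac{d}{dt}(t\cdot y)$ and $t_*\xi$ are tangent to $Y$, hence orthogonal for $\omega$. Letting $t\to0$ gives $\omega(\dot y,d\pi(\xi))=0$. The vectors $d\pi(\xi)$ fill $T_{\pi(y)}F=\mathbb H^1(C_0)$, so $\dot y=0$. ∎

Let $U=\bigoplus_j\operatorname{Hom}(\mathbb C^{r_j},\mathbb C^{r_{j+1}})$ and $H=\prod_j\mathrm{GL}_{r_j}$. The group $H$ has finitely many orbits on $U$. The bundles $E_jK^j$ and the maps $\varphi_j$ define a morphism $X\to[U/H]$.

**Lemma 2.4.** *For a general point of a fixed component $F$, this morphism avoids the orbits of codimension at least two. It pulls back every reduced $H$-stable divisor to a reduced divisor.*

*Proof.* Étale locally on $F$ there is a universal chain, and hence a morphism $\mathrm{ev}\colon X\times F\to[U/H]$. Let $\mathcal Q$ be the cokernel sheaf of $C_0$. Its fibre at $x$ is the normal space to the orbit of $\varphi(x)$. The normal derivative of $\mathrm{ev}$ along $F$ is the composite
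$$T_{\mathcal E}F=\mathbb H^1(C_0)\twoheadrightarrow H^0(\mathcal Q)\to\mathcal Q(x).$$
The orbit is constant on a dense open subset of $X\times F$, so this composite vanishes for general $(x,\mathcal E)$.

The quotient of $\mathcal Q$ by its torsion is $\mathcal K_1^*K$. If it is nonzero, it has a nonzero section by Lemma 2.2, and this section lifts to $\mathcal Q$. Therefore $\mathcal Q$ is torsion for general $\mathcal E$. The composite is then surjective for every $x$, so $\mathrm{ev}$ is smooth after shrinking $F$. The claims follow from a dimension count and generic smoothness. ∎

## 3. Obstructions to very stability

Throughout Sections 3 and 4, $\mathcal E$ is a very stable chain. We put $\rho=\max_jr_j$, and denote by $p$ and $p'$ the first and the last index with $r_j=\rho$.

### 3.1. The generic fibre and the cokernels

Over the function field of $X$, the chain is a direct sum of Jordan strings. A string occupying the interval $[a,b]$ has a basis $\xi,\varphi\xi,\dots,\varphi^{b-a}\xi$, with generator $\xi$ in degree $a$.

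**Lemma 3.1.** *We have $\mathcal K_k=0$ for $k\ge1$, and the intervals are totally ordered by inclusion. In particular, $\varphi_j$ is generically injective for $j<p'$ and generically surjective for $j\ge p$.*

*Proof.* Suppose that $k\ge1$ is maximal with $\mathcal K_k\ne0$. The product of two sections of $\mathcal K_k$ lies in $\mathcal K_{2k}=0$. Thus a cocycle $\psi$ with values in $\mathcal K_k$ gives transition functions $1+\psi$, which define a nilpotent lift with Higgs field $\varphi$. Since $H^1(\mathcal K_k)$ is nonzero and injects into $\mathbb H^1(C_k)$, the chain is wobbly, a contradiction.

Suppose there are strings $[a,b]$ and $[a',b']$ with $a<a'$ and $b<b'$. For $k=\min(a'-a,b'-b)$ we have $a\le a'-k\le b\le b'-k$. Send the generator of the second string to the basis vector of degree $a'-k$ in the first. This defines a nonzero rational section of $\mathcal K_k$, which is impossible. ∎

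Consequently, for $k\ge1$, the space $\mathbb H^1(C_k)$ consists of the global sections of the cokernel sheaf of $C_k$. Set $B_j=\operatorname{coker}(E_{j-1}K^{-1}\to E_j)$. The first part of the next lemma uses a Hecke modification, as in [HH, §4].

**Lemma 3.2.**

1. *The sheaf $B_j$ is torsion free for $j\le p$.*
2. *We have $\operatorname{Hom}(B_j,E_iK)=0$ for $i<j\le p$.*

*Proof.* (1) Suppose that $B_j$ has torsion at $x$, and let $z$ be a local parameter there. Then $j\ge1$, and there is a local section $\xi$ of $E_{j-1}$ with $\xi(x)\ne0$ and $(\varphi\xi)(x)=0$. Since $r_{p-1}<r_p$, there is a local functional $\mu$ on $E_p$ with $\mu(x)\ne0$ and $\mu\varphi_{p-1}=0$.

The rational section $\psi=z^{-1}\xi\otimes\mu$ of $\mathcal G_{p-j+1}$ satisfies $\psi^2=\psi\varphi=0$. Hence $(1-\psi)\varphi(1+\psi)=\varphi+\varphi\psi$, which is regular at $x$. Regluing by $1+\psi$ near $x$ gives a nilpotent lift. Its leading class is nonzero, because $[\varphi,-]$ is injective on $\mathcal G_{p-j+1}$ and $\psi$ has a pole. This contradicts very stability.

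(2) Let $\gamma\colon B_j\to E_iK$ be nonzero, with $i$ minimal. Its composite with $E_iK\to B_iK$ is nonzero. Otherwise $\gamma$ would factor through a map $B_j\to E_{i-1}$, which we could multiply by a nonzero holomorphic $1$-form.

View $\gamma$ as a section of $\mathcal G_{j-i}K$. Since $\gamma(\varphi+\gamma)=0$, the lift $(E,\varphi+\gamma)$ is nilpotent. There are generators $\xi_i,\xi_j$ of strings, in degrees $i$ and $j$, such that $\xi_i$ occurs in $\gamma\xi_j$. The string of $\xi_i$ is the longer one. So there is a rational endomorphism $h$ commuting with $\varphi$ which sends $\xi_i$ to $\xi_j$ and kills the other strings. Then $\operatorname{tr}(h\gamma)\ne0$, whereas $\operatorname{tr}(h[\varphi,\psi])=0$ for every $\psi$. The leading class is therefore nonzero, a contradiction. ∎

### 3.2. The three-term inequality

Introduce the numbers
$$\delta_j=\frac{d_j-r_jd/n}{g-1},\qquad b_j=r_j-r_{j-1},\qquad c_j=\delta_j-\delta_{j-1}+2r_{j-1}.$$
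We call $\delta_j$ the *normalised degree* of $E_j$. For $j\le p$, the numbers $b_j$ and $c_j$ are the rank and the normalised degree of $B_j$. Stability gives
$$\delta_0+\dots+\delta_j>0\quad(0\le j<s),\qquad \delta_0+\dots+\delta_s=0.\tag{3.1}$$

The following is the main result of this section. The deformations in its proof are Higgs bundles for an indefinite unitary group. Such deformations are also considered in [PN] and [GH].

**Proposition 3.3.** *For $0\le i\le s$, we have*
$$b_ic_{i+1}-b_{i+1}c_i\ \ge\ b_ib_{i+1}+r_i(r_i-1).\tag{3.2}$$

*Proof.* Consider the subcomplex of $C_2$
$$C'\colon\quad\mathcal Hom(E_{i+1},E_{i-1})\to\bigl(\mathcal Hom(E_i,E_{i-1})\oplus\mathcal Hom(E_{i+1},E_i)\bigr)K.$$

*Step 1: the map $\mathbb H^1(C')\to\mathbb H^1(C_2)$ is injective.* It suffices to show that $\mathbb H^0(C_2/C')=0$. An element of this space is a collection of maps $\psi_j\colon E_{j+2}\to E_j$, for $j\ne i-1$, such that $\varphi\psi_{j-1}=\psi_j\varphi$ for $j\ne i-1,i$.

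Suppose that $\psi_j\ne0$ for some $j\le i-2$, and take $j$ minimal. Then $\psi_j\varphi=0$, so $\psi_j$ factors through $B_{j+2}$. This sheaf must have positive rank, whence $j+2\le p$. Multiplying $\psi_j$ by a $1$-form contradicts Lemma 3.2(2). The case $j\ge i$ is dual.

*Step 2: the equations for nilpotency.* Let $(\psi,\gamma)$ be a Čech cocycle for $C'$. All products of the form $\psi\psi$, $\psi\gamma$, $\gamma\psi$ and $\psi\varphi\psi$ vanish. Hence the transition functions $1+\psi$ and the local fields $\theta=\varphi+\gamma$ define a lift, with leading class $[(\psi,\gamma)]$.

Locally, $\theta$ preserves $E_{\ge i-1}$ and $E_{\ge i+2}$, and it acts as $\varphi$ on $E_{\ge i+2}$ and on $E/E_{\ge i-1}$. On the remaining subquotient it exchanges $E_i$ with $E_{i-1}\oplus E_{i+1}$. So $\theta$ is nilpotent exactly when
$$M=(\varphi\gamma+\gamma\varphi)|_{E_i}$$
is nilpotent. This expression vanishes for $\gamma=[\varphi,\psi]$. Thus $M$ is a global section of $\mathcal End(E_i)K^2$, depending linearly on the class in $\mathbb H^1(C')$.

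The vanishing of $\operatorname{tr}M^k\in H^0(K^{2k})$ for $1\le k\le r_i$ amounts to $(2r_i^2+r_i)(g-1)$ homogeneous equations. By Step 1 and very stability, their only common zero is the origin. Hence
$$-\chi(C')\le\dim\mathbb H^1(C')\le(2r_i^2+r_i)(g-1).$$

*Step 3: Riemann–Roch.* We compute
$$
\begin{aligned}
\frac{-\chi(C')}{g-1}&=\delta_{i-1}(r_i-r_{i+1})+\delta_i(r_{i+1}-r_{i-1})+\delta_{i+1}(r_{i-1}-r_i)\\
&\qquad+r_{i-1}r_i+r_ir_{i+1}+r_{i-1}r_{i+1}\\
&=3r_i^2+b_ib_{i+1}+b_{i+1}c_i-b_ic_{i+1}.
\end{aligned}
$$
Together with Step 2, this gives (3.2). ∎

From now on assume $\rho\ge2$, and let $l$ be the number of initial entries of the type which are equal to $1$.

**Corollary 3.4.** *We have $r_l<\dots<r_p$ and $p'\le p+1$. The maps $\varphi_0,\dots,\varphi_{l-2}$ are isomorphisms. If $l\ge1$, then*
$$\delta_0>l-1,\qquad c_l\ge b_l(\delta_0+1).\tag{3.3}$$
*The dual statements hold at the other end of the chain. If $\rho=2$, then (1.1) holds.*

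*Proof.* Suppose that $0<i<p$ and $b_i=0$. Then $B_i=0$ by Lemma 3.2(1), so $\varphi_{i-1}$ is an isomorphism and $c_i=0$. Now (3.2) forces $r_i=1$. If $p<i<p'$, then (3.2) reads $0\ge\rho(\rho-1)$, which is false.

Suppose $l\geq 1$. For $j<l$ we have $\delta_j=\delta_0-2j$, so (3.1) gives $\delta_0>l-1$. Lemma 3.2(2) gives $\chi(B_l^*E_0K)\le0$, which is the second inequality in (3.3).

When $\rho=2$, this inequality and its dual are the last two lines of (1.1). The second line of (1.1) is (3.2) for $i=l$ if $l\geq1$, and follows dually if $m\geq1$. Finally, for type $(2,2)$ we make no assertion about the second line; that type has length two and is not used below. ∎

## 4. Bounding the length

### 4.1. Estimates at the peak

Assume $s\ge1$ and $\rho\ge2$. For $l\le j\le p$, put
$$\tau_j=\rho-3r_j+\frac{r_j(r_j-1)}{b_j}.$$

**Lemma 4.1.** *If $p'=p+1$, then $\delta_{p+1}\ge\delta_p+\tau_p$. For every $k$ with $r_k=\rho$, we have*
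$$\delta_k>l(\rho-2)-\min(l,1)+\sum_{j=l}^{k-1}\tau_j.\tag{4.1}$$
*Consequently,*
$$\delta_k>\begin{cases}k(\rho-2)-1&\text{if }k=l,\\ k(\rho-2)-3(r_{k-1}-1)+\sum_{j=l}^{k-2}r_j&\text{if }k>l,\end{cases}\tag{4.2}$$
*and*
$$\delta_k>k(\rho-3)-\tfrac94r_{k-1}.\tag{4.3}$$

*Proof.* The first claim is (3.2) for $i=p$. It reduces (4.1) to the case $k=p$.

Set $\beta_j=c_j/b_j$ for $l\le j\le p$. For $l\le j<p$ we have $\rho-r_j\ge b_{j+1}$, so (3.2) gives
$$(\rho-r_j)(\beta_{j+1}-\beta_j)-2r_j\ge\tau_j.$$
Apply summation by parts to the identity $\delta_p=\sum_{j\le p}c_j-2\sum_{j<p}r_j$. If $l=0$, we get $\delta_p\ge\rho\beta_0+\sum_{j<p}\tau_j$, where $\beta_0>0$ by (3.1). If $l\ge1$, we get
$$\delta_p\ge\delta_0+(\rho-1)\beta_l-2l+\sum_{j=l}^{p-1}\tau_j,$$
and (3.3) yields (4.1).

For integers $r$ and $b$ we have $(r-2b)(r-2b-1)\ge0$. Applied to $r_j$ and $b_j$, this gives
$$\tau_j\ge\rho-2-3r_j+4r_{j-1}.$$
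If $l=0$, then $r_0\ge2$, and we have the better bound $\tau_0=\rho-2r_0-1\ge\rho+1-3r_0$. Summing gives (4.2).

Finally, $r(r-1)/b\ge(r-1)^2/b\ge3(r-1)-\frac94b$ for positive integers $r$ and $b$. Thus $\tau_j\ge\rho-3-\frac94b_j$, and summing gives (4.3). ∎

Applied to the dual chain, Lemma 4.1 gives lower bounds for $-\delta_k$, with $s-k$ in place of $k$. We now add the two bounds.

### 4.2. Chains with a summand of rank at least three

**Proposition 4.2.** *If $\rho\ge3$, then $s\le5$.*

*Proof.* Suppose that $s\ge6$. Since $r_{p-1}\le\rho-1$, inequality (4.2) and its dual give
$$\delta_p>(p-3)(\rho-2),\qquad-\delta_{p'}>(s-p'-3)(\rho-2).\tag{4.4}$$
If $p=p'$, their sum is $0>(s-6)(\rho-2)$, a contradiction. So $p'=p+1$. By duality we may assume $r_{p-1}\ge r_{p+2}$.

*Case I: $r_{p-1}=1$.* Here $l=p$ and $\tau_p=-\rho$. By (4.1) and the dual of (4.2),
$$\delta_{p+1}>p(\rho-2)-1-\rho,\qquad-\delta_{p+1}>(s-p-1)(\rho-2)-1.$$
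Their sum gives $0>(s-1)(\rho-2)-\rho-2\ge4\rho-12$, a contradiction.

*Case II: $r_{p-1}\ge2$.* Put $\Sigma=\sum_{j=l}^{p-1}r_j\ge2$. By (4.2),
$$\delta_{p+1}>(p-2)(\rho-2)-3+\Sigma.$$
Adding the second inequality of (4.4) gives $0>(s-6)(\rho-2)-3+\Sigma$. Hence $s=6$ and $\Sigma=2$, so that $r_{p-1}=2$ and $r_{p+2}\le2$.

The dual of (4.2) now gives $-\delta_{p+1}>(5-p)(\rho-2)-\varepsilon$, where $\varepsilon=3$ if $r_{p+2}=2$ and $\varepsilon=1$ otherwise. Thus $3(\rho-2)<1+\varepsilon$. The only type left is
$$(1^l,2,3,3,2,1^m),\qquad l+m=3.$$
By duality we may assume $l\le1$. Since $\tau_p=0$, Lemma 4.1 and (4.4) give $\delta_p\le\delta_{p+1}<l-1$.

If $l=0$, then $\delta_1<-1$. Inequality (3.2) for $i=0$ gives $3\delta_0\le2\delta_1+4<2$. So $\delta_0+\delta_1<0$, contradicting (3.1).

If $l=1$, then $\delta_2<0$. Inequality (3.2) for $i=0$ gives $\delta_1-2\delta_0+1\ge0$. For $i=1$ it gives
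$$\delta_2\ge2\delta_1-\delta_0+1=(\delta_0+\delta_1)+(\delta_1-2\delta_0+1)>0,$$
again a contradiction. ∎

**Proposition 4.3.** *If $\rho\ge100$, then $s\le3$.*

*Proof.* Adding (4.3) to its dual gives $0>s(\rho-3)-\frac92\rho$, so $s\le4$. Suppose that $s=4$.

If $r_0\le r_1$, then (3.2) for $i=0$ gives
$$\delta_1\ge\frac{r_1}{r_0}\delta_0+r_1-2r_0-1\ge\delta_0-\rho-1.$$
Since $\delta_0+\delta_1>0$, we obtain $\delta_1>-(\rho+1)/2$. Dually, $\delta_3<(\rho+1)/2$ if $r_3\ge r_4$.

If $r_4=\rho$, then (4.3) gives $\delta_4>0$, contradicting (3.1). If $r_3=\rho$, it gives $\delta_3>\frac34\rho-9>(\rho+1)/2$, which we have just excluded. By duality it follows that $p=p'=2$.

Put $b=\rho-r_1$ and $b'=\rho-r_3$. By (4.3) and its dual,
$$\delta_2>-\tfrac14\rho-6+\tfrac94b,\qquad-\delta_2>-\tfrac14\rho-6+\tfrac94b'.$$
Thus $|\delta_2|<\frac14\rho+6$ and $b+b'<\frac29\rho+\frac{16}3<0.3\rho$. The bounds on $\delta_1,\delta_2,\delta_3$ give $c_2<3\rho$ and $c_3<3\rho$. Now (3.2) for $i=2$ yields
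$$\rho(\rho-1)\le bb'+bc_3+b'c_2<0.93\rho^2,$$
which is false. ∎

This completes the proof of Theorem B.

## 5. Very stable chains with summands of rank at most two

In this section the type is $(1^l,2^\nu,1^m)$, where $\nu\in\{1,2\}$ is the number of summands of rank two. Thus $s=l+\nu+m-1$ and $n=s+1+\nu$.

### 5.1. Transverse chains and their twists

In §5.1 and §5.2 we assume $l,m\ge1$, and chains are not required to be stable.

**Definition 5.1.** A chain is *transverse* if

* the maps between line bundles are isomorphisms, and $\varphi_{l-1}$ and $\varphi_{l+\nu-1}$ vanish nowhere;
* the composite $\varphi^s\colon E_0\to E_sK^s$ is nonzero, with reduced divisor $D$;
* when $\nu=2$, the section $\det\varphi_l$ is nonzero, and its divisor $\Delta$ is disjoint from $D$.

A transverse chain has two distinguished subchains. The first is the subchain $R$ generated by $E_0$, with $R_j=\varphi^j(E_0K^{-j})$. The second is $J=\bigoplus_{j=l}^{l+\nu-1}J_j$, where the line bundle $J_j$ is the kernel of $\varphi^{s-j}$ on $E_j$. Over $X\setminus D$ we have $E=R\oplus J$. We denote the projection onto $J$ by $\pi_J$.

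Let $x\in D$, with local parameter $z$. Choose a generator $e$ of $E_0$ and a local section $f$ of $E_l$ with $\varphi^se=z\varphi^{s-l}f$. Then
$$e,\ \varphi e,\ \dots,\ \varphi^{l+\nu-1}e,\ f,\ \varphi f,\ \dots,\ \varphi^{m+\nu-1}f\tag{5.1}$$
is a basis of $E$ near $x$. The subchain $J$ is generated by $a=\varphi^le-zf$. Moreover,
$$R\oplus J=\{\xi\in E\mid\xi(x)\in I\},\qquad I=\langle\varphi^je(x)\mid j<l+\nu\rangle.\tag{5.2}$$
In particular, $\pi_J$ has simple poles on $D$ and $J_l(D)\cong E_l/R_l$. When $\nu=2$, we also have $J_{l+1}\cong J_lK^{-1}(\Delta)$.

Let $\operatorname{Pic}(X,D)$ be the group of line bundles equipped with a trivialisation on $D$. Its identity component $\operatorname{Pic}^0(X,D)$ is the generalised Jacobian. It is a semiabelian variety of dimension $g-1+\deg D$ if $D\ne0$, and of dimension $g$ if $D=0$.

For $L\in\operatorname{Pic}^0(X,D)$, define the *twist* $\mathcal E_L$ as follows. Over $X\setminus D$ it is $R\oplus JL$. Near $x\in D$ it is $\mathcal E$, glued by means of a local trivialisation of $L$ extending the given one at $x$. The choice of extension is irrelevant, because $z\pi_J$ is regular. The twists form an algebraic family of transverse chains, all with the same degrees and the same divisors $D$ and $\Delta$.

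### 5.2. The vanishing theorem

**Proposition 5.2.** *Let $\mathcal E$ be a transverse chain satisfying (1.1). For very general $L\in\operatorname{Pic}^0(X,D)$, every nilpotent lift of $\mathcal E_L$ of order at least two is isomorphic to $\mathcal E_L$.*

*Proof.* The last two lines of (1.1) say that
$$\deg J_l(D)\ge d_0+g-1,\qquad\deg J_{l+\nu-1}\le d_s-(g-1).$$
When $\nu=2$, the second line says that $\deg\Delta\ge2g-2$, so $\deg J_{l+1}\ge\deg J_l$. A general line bundle of degree at most $g-1$ has no sections. After replacing $\mathcal E$ by a very general twist, we therefore have
$$\operatorname{Hom}(J(D),E_0K)=0,\qquad\operatorname{Hom}(E_s,JK)=0.\tag{5.3}$$
Let $(E',\theta)$ be a nilpotent lift of order at least two. In local splittings as in Definition 2.1, write $\theta=\varphi+\theta_1+\theta_2+\cdots$, with $\theta_k\in\mathcal G_kK$.

*Step 1: a normal form away from $D$.* Let $e$ be a local generator of $E_0$, and let $\lambda\colon E'\to E_s$ be the projection. Over $X\setminus D$, the matrix $(\lambda\theta^{i+j}e)_{0\le i,j\le s}$ is antitriangular with invertible antidiagonal. Hence
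$$E'=R'\oplus N,\qquad R'=\langle e,\theta e,\dots,\theta^se\rangle,\qquad N=\bigcap_{j=0}^s\ker(\lambda\theta^j).$$
The terms of $\theta^j-\varphi^j$ raise the degree by at most $j-2$. It follows that the projection $\pi_N$ onto $N$ lies in $\pi_J+\mathcal G_{\ge2}$, and restricts to an isomorphism $J\to N$. This isomorphism does not depend on the splitting. Indeed, two splittings of $J$ differ by a map to $E'_{\le l-1}$, which is contained in $R'$.

By the definition of $N$, we have $\theta N\subset N\oplus E_0$. Write
$$\theta\xi=\theta'\xi+u(\xi)e\quad(\xi\in N),\qquad\theta^{s+1}e=\sum_{j=0}^s\alpha_j\theta^je+v,$$
with $\theta'\xi\in N$ and $v\in N$. Put $P(y)=y^{s+1}-\sum_j\alpha_jy^j$. Nilpotency reads
$$y^n=P(y)\det(y-\theta')-u\bigl(\operatorname{adj}(y-\theta')\,v\bigr).\tag{5.4}$$

For $\xi\in J_j$, we have $\pi_N\xi-\xi\in E_{\le j-2}$. Therefore $\theta\pi_N\xi\equiv\varphi\xi+\theta_1\xi$ modulo $E_{\le l-1}\oplus R_l\subset R'$. Under the identification $J\cong N$, this gives
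$$\theta'=(\varphi+\pi_J\theta_1)|_J.$$
If $\nu=1$, then $\theta'=0$, and we set $q=0$. If $\nu=2$, then $\det(y-\theta')=y^2-q$, where $q=\pi_J\theta_1\varphi|_{J_l}$. This quadratic differential vanishes on $\Delta$ and has at most simple poles on $D$, so
$$q\in H^0\bigl(K^2(D-\Delta)\bigr).$$
More precisely, let $x\in D$, and let $\zeta$ be the coefficient of $f$ in $\theta_1\varphi^{l+1}e$ at $x$. Since $\pi_Jf=-a/z$, we have
$$(zq)(x)=-\zeta.\tag{5.5}$$

*Step 2: we have $q=0$.* Suppose that $\nu=2$ and $q\ne0$. Let $D'\le D$ be the polar divisor of $q$. Consider the global section
$$w=e\wedge\theta e\wedge\dots\wedge\theta^{n-1}e\otimes e^{-n}\ \in\ H^0\bigl(\det E\otimes E_0^{-n}K^{\binom n2}\bigr).$$

Let $x\notin D$ satisfy $q(x)\ne0$. Then $w(x)\ne0$. Indeed, the quotient of $E'(x)$ by the span of all the vectors $\theta^je$ is a quotient of $(N(x),\theta')$. The operator induced on it is both nilpotent and invertible, so this quotient is zero.

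Let $x\in D'$. At $x$, the vectors $e,\dots,\theta^{l+1}e$ form a basis of $I$, which differs from the basis in (5.2) by a unipotent matrix. By induction on $j$,
$$\theta^{l+2+j}e\equiv\zeta\varphi^jf\mod I+\langle f,\dots,\varphi^{j-1}f\rangle\qquad(0\le j\le m+1).$$
Thus $w(x)$ is $\zeta^{m+2}$ times the wedge product of the basis (5.1), tensored with $e^{-n}$.

Regard $q$ as a section of $K^2(D)$. Then $w/q^{m+2}$ is a rational section of
$$\mathcal P=\det E\otimes E_0^{-n}K^{\binom n2}\otimes\bigl(K^2(D)\bigr)^{-m-2},$$
and its divisor is supported on the zeros of $q$. By (5.5), its value at $x\in D'$ is a nonzero vector $\sigma_x$ given by a formula involving only $z$ and the basis (5.1). The same formula defines a trivialisation $\sigma$ of $\mathcal P|_D$ which does not depend on the lift. We have shown that

> the class of $(\mathcal P,\sigma|_{D'})$ in $\operatorname{Pic}(X,D')$ is represented by a divisor supported on the zeros of $q$.

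Fix $D'$, and let $[q]$ range over the points of $\mathbb PH^0(K^2(D'-\Delta))$ with polar divisor $D'$. The classes represented by such divisors lie in countably many subvarieties of dimension at most $h^0(K^2(D'-\Delta))-1$. Since $\deg\Delta\ge2g-2$, Riemann–Roch gives
$$h^0\bigl(K^2(D'-\Delta)\bigr)\le\dim\operatorname{Pic}^0(X,D').$$
These subvarieties therefore have positive codimension. They depend only on $D$, $D'$ and $\Delta$.

On the other hand, twisting the chain by $L$ multiplies $(\mathcal P,\sigma)$ by $L^2$, because $J$ has rank two. Squaring is surjective on $\operatorname{Pic}^0(X,D)$, and so is the restriction to $\operatorname{Pic}^0(X,D')$. A very general twist thus avoids all these subvarieties, for each of the finitely many $D'$. Hence $q=0$.

*Step 3: the behaviour of $u$ and $v$ along $D$.* We now have $\theta'=\varphi|_J$ and $\det(y-\theta')=y^\nu$. The last term of (5.4) has degree less than $\nu$ in $y$. Hence $P=y^{s+1}$, that is, $\theta^{s+1}e=v$.

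Let $x\in D$. The subspace $I$ is stable under $\theta(x)$. For $\nu=1$ this holds for degree reasons. For $\nu=2$ the only condition is $\zeta=0$, which follows from (5.5). By (5.2), the sublattice $E^0=R\oplus J$ is $\theta$-stable near $x$.

On $E^0$ the functional $z^{-1}\lambda$ is regular, and $z^{-1}\lambda\theta^se$ is a unit. So the decomposition of Step 1 extends over $x$ as a decomposition of $E^0$. This lattice has the basis
$$\theta^je\quad(0\le j\le s),\qquad a_i=\pi_N\varphi^ia\quad(0\le i<\nu).$$
In particular, $v\in E^0$ and the functions $u_i=u(a_i)$ are regular at $x$.

The vectors $\theta^je$ with $j<l$ span $E'_{\le l-1}$. Since $zf=\varphi^le-a$, there are regular functions $\kappa_j$ such that
$$zf=\theta^le-a_0+\sum_{j<l}\kappa_j\theta^je.$$
The quotient $E'/E^0$ has dimension $m+\nu$, and $\theta$ is nilpotent on it. So $\theta^{m+\nu}(zf)\in zE^0$. We compute
$$\theta^{m+\nu}(zf)=v-\sum_{i<\nu}u_i\,\theta^{m+\nu-1-i}e+\sum_{j<l}\kappa_j\,\theta^{m+\nu+j}e.$$
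The exponents appearing on the right are distinct and lie between $0$ and $s$. Thus $v\in zE^0$, and all the $u_i$ and $\kappa_j$ vanish at $x$.

*Step 4: conclusion.* By Step 3, $u$ is a global map $J\to E_0K$ vanishing on $D$. Likewise, $v$ is a global map $E_0K^{-s}=E_s(-D)\to JK$ vanishing on $D$. Both are zero by (5.3).

The assignments $\varphi^je\mapsto\theta^je$ and $\xi\mapsto\pi_N\xi$, for $\xi\in J$, therefore define an isomorphism of Higgs bundles $\mathcal E\to(E',\theta)$ over $X\setminus D$. Near $x\in D$, it sends $f$ to
$$f-\sum_{j<l}z^{-1}\kappa_j\,\theta^je,$$
which is regular. Since $e$ and $f$ generate $E$ under $\varphi$, the map extends over $x$. It preserves the filtrations and induces the identity on the graded pieces, so it is an isomorphism. ∎

### 5.3. The criterion

**Theorem 5.3.** *A fixed component $F$ of type $(1^l,2^\nu,1^m)$ and of length at least three is very stable if and only if it satisfies (1.1).*

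*Proof.* Necessity is part of Corollary 3.4. Assume (1.1), and let $F^\circ$ be as in Proposition 2.3. In a stable chain every $\varphi_j$ is nonzero, so the maps between line bundles are isomorphisms.

*Case I: $l,m\ge1$.* In the space $U$ of §2.2, the loci $\varphi_{l-1}=0$ and $\varphi_{l+\nu-1}=0$ have codimension two. The equation $\varphi^s=0$ is multilinear, so it defines a reduced divisor. When $\nu=2$, this divisor has no component in common with $\det\varphi_l=0$. By Lemma 2.4, a general $\mathcal E\in F^\circ$ is transverse.

The twists $\mathcal E_L$ form an irreducible family containing $\mathcal E$, so a general twist lies in $F^\circ$. By Propositions 2.3 and 5.2, a very general twist is very stable.

*Case II: $l=0$ or $m=0$.* By duality we may assume $m=0$, so $l\ge1$. By Lemma 2.4, there is $\mathcal E\in F^\circ$ for which $\varphi^s\colon E_0\to E_sK^s$ vanishes nowhere and, when $\nu=2$, the section $\det\varphi_l$ is nonzero.

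Choose a line bundle $E_{s+1}$ of large degree and a general map $\varphi_s\colon E_s\to E_{s+1}K$. By Bertini's theorem, the extended chain is transverse of type $(1^l,2^\nu,1)$. It satisfies (1.1). Let $\widetilde{\mathcal E}$ be a very general twist of it, and let $\mathcal E_1=\widetilde{\mathcal E}/E_{s+1}$. These truncated twists form an irreducible family containing $\mathcal E$, so $\mathcal E_1\in F^\circ$.

Let $(E',\theta)$ be a nilpotent lift of $\mathcal E_1$. It has order at least two by Proposition 2.3. Equip $E'\oplus E_{s+1}$ with the sum of $\theta$ and the composite $E'\to E_s\to E_{s+1}K$, where the second map is the last map of $\widetilde{\mathcal E}$. This is a nilpotent lift of $\widetilde{\mathcal E}$ of order at least two. By Proposition 5.2 it is isomorphic to $\widetilde{\mathcal E}$.

The isomorphism sends $E_{s+1}$ into the kernel $J_s\oplus E_{s+1}$ of the Higgs field of $\widetilde{\mathcal E}$. Since $\deg E_{s+1}>\deg J_s$, it preserves $E_{s+1}$. Passing to quotients gives $(E',\theta)\cong\mathcal E_1$, so $\mathcal E_1$ is very stable. ∎

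This proves Theorem C, and with it Theorem A. We end by checking that components with two summands of rank two satisfying (1.1) exist in every rank $n\ge5$.

**Example 5.4.** Put $l=n-4\ge1$. Choose line bundles $A$ and $B$ with $\deg B=\deg A+g-1$. Since $\deg AK^{-l}<\deg B$, a general extension
$$0\to AK^{-l}\to V\to B\to0$$
is semistable [LN]. Consider the chain with summands $A,AK^{-1},\dots,AK^{1-l},V,V$. Its maps are the identities, the inclusion $AK^{1-l}\to VK$, and multiplication by a nonzero $1$-form.

The normalised degrees of $A$, $B$ and $V$ are $l-1+\frac2n$, $l+\frac2n$ and $\frac4n-1$. Stability of a chain can be tested on saturated subchains. A nonzero subchain contained in $V\oplus V$ has negative normalised degree, since $V$ is semistable. For any other proper saturated subchain, the quotient consists of an initial segment of the line bundles and at most two copies of $B$. It therefore has positive normalised degree. So the chain is stable.

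This chain satisfies (1.1). By Theorem 5.3, its component, of type $(1^{n-4},2,2)$, is very stable.
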